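\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[a4paper]{geometry}
\usepackage{hyperref}

\newcommand{\R}{\mathbb{R}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\bfX}{\mathbf{X}}
\newcommand{\bfx}{\mathbf{x}}
\newcommand{\Lip}{\operatorname{Lip}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{example}[thm]{Example}
\numberwithin{equation}{section}

\title{Random dynamical systems, rough paths and one-sided drifts}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Bailleul, Riedel and Scheutzow proved that a rough differential equation driven
by a rough cocycle, with a continuous drift subject to one-sided conditions,
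induces a random dynamical system. We give a short proof in which non-explosion
and stability both follow from one inequality for ordinary differential
equations. No flow transformation is used. The proof needs one derivative less
on the diffusion vector fields and applies to a larger class of drifts.
\end{abstract}

\maketitle

\section*{Introduction}

Rough paths theory \cite{Lyo98,FV10} solves the equation
\begin{equation}\label{eq:RDE}
dy_t=b(y_t)\,dt+\sigma(y_t)\,d\bfX_t(\omega),\qquad y_0=\xi\in\R^m,
\end{equation}
separately for each $\omega$. If shifting $\omega$ amounts to shifting the
increments of the $p$-rough path $\bfX$, the solutions should therefore form a
random dynamical system in the sense of Arnold \cite{Arn98}, with no exceptional
set to remove. Bailleul, Riedel and Scheutzow \cite[Theorem 21]{BRS17} proved
this for every $p\geq1$, for $\sigma\in\Lip^{\gamma+1}$ with $\gamma>p$, and for
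continuous drifts satisfying the four one-sided conditions
\eqref{eq:old1}--\eqref{eq:old2} below. Their result applies in particular to
fractional Brownian motion with Hurst index $H>1/4$.

The difficulty lies in the drift, which may grow arbitrarily fast and need not
be locally Lipschitz. The proof in \cite{BRS17} rests on the semiflow
constructed by Riedel and Scheutzow \cite[Theorem 4.3]{RS17}. There one
differentiates the driftless flow twice, estimates its inverse Jacobian, solves
the transformed equation on short intervals and patches the pieces together. The
cocycle property is then checked for each of these objects in turn.

\medskip

The present work replaces this construction by a single inequality. Let $w$ have
bounded variation, and let a path $u$ and a real function $\ell$ satisfy
\[
du=\beta_t\,dt+V(u)\,dw,\qquad d\ell=\alpha_t\,dt+f(u)\,dw,
\]
with $V$ and $f$ bounded and regular. Then, for every $\kappa\in(0,1]$,
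\begin{equation}\label{eq:intro}
\ell_t-\ell_s\leq\int_s^t\big(\alpha_r+\kappa|\beta_r|\big)\,dr+C,
\end{equation}
where $C$ depends on $w$ only through its rough path norm, and does not depend
on $\alpha$ or $\beta$. The conditions on $b$ provide an upper bound on the
integrand for two choices of $\ell$. The choice $\ell=\sqrt{1+|y|^2}$ excludes
explosion, and the logarithm of the distance between two solutions gives
stability. The solution map is thus uniformly continuous on bounded sets of
classical drivers. It extends to rough paths, and the cocycle identity extends
with it.

The deterministic rough paths input consists of two textbook estimates for
driftless equations with bounded vector fields, stated in Appendix
\ref{app:basics}. We use no result of \cite{BRS17} or \cite{RS17}. Since no flow
is differentiated, $\sigma\in\Lip^\gamma$ suffices, and the four conditions on
$b$ can be replaced by two weaker ones.

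\medskip

Several earlier works are close to this one. The flow transformation of
Doss--Sussmann type also underlies the work of Duc \cite{Duc22} and of Duc and
Jost \cite{DJ25}, whose strong Lyapunov functions are akin to our condition
\eqref{eq:G}. Bonnefoi, Chandra, Moinat and Weber \cite{BCMW22} use the damping
$-|y|^{k-1}y$ to dominate the rough integral. Li and Ying \cite{LY25} and Ying
\cite{Yin26} give non-explosion criteria which allow unbounded $\sigma$ but
restrict the growth of $b$.

Some of our ingredients are borrowed. Viewing the drift as a forcing term of
bounded variation is usual for reflected equations \cite{Aid16,DGHT19,RTT19};
see also \cite[Appendix A]{FSZZ26} for Lipschitz drifts. Lemma \ref{lem:pair} is
an elementary case of the Young pairing \cite[Section 9.4]{FV10}. Polar
coordinates for linear equations go back to Khasminskii \cite{Kha67}, and
condition \eqref{eq:M} with $C_R=0$ says that $-b$ is $\delta$-monotone in the
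sense of Kovalev \cite{Kov07}. Our contribution is the reduction of the whole
problem to \eqref{eq:intro}.

\medskip

Section \ref{sec:forcing} proves \eqref{eq:intro}. Section \ref{sec:cocycles}
defines rough cocycles and recalls why Gaussian processes provide examples; only
the definition is needed for the main result, Theorem \ref{thm:main}, which is
proved in Section \ref{sec:RDS}. The separate statements of \cite{BRS17} on
Banach spaces and on rough drivers are not revisited here.

\subsection*{Notation and basic definitions}\mbox{}

\smallskip

\noindent$\bullet$ We fix $\gamma>p\geq1$ and set $N=\lfloor p\rfloor$. Lowering
$\gamma$ if necessary, we assume $\gamma<N+1$. For non-integer $\lambda>0$, the
space $\Lip^\lambda$ consists of the bounded functions with bounded derivatives
up to order $\lfloor\lambda\rfloor$, the last of which is
$(\lambda-\lfloor\lambda\rfloor)$-H\"older. It is denoted by
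$\mathcal C^\lambda_b$ in \cite{BRS17}. All norms on vectors and tensors are
Euclidean, and $V(u)\,dw$ means $\sum_iV_i(u)\,dw^i$.

\smallskip

\noindent$\bullet$ Let $T_1^N(\R^d)$ be the group of tensors of order at most
$N$ with scalar part $1$, and let $\pi_k$ be the projection on order $k$. A path
$\bfx$ in this group has increments $\bfx_{s,t}=\bfx_s^{-1}\otimes\bfx_t$. A
\emph{classical driver} is a continuous path $w$ of bounded variation. We write
$|w|_{s,t}$ for its total variation on $[s,t]$, and $S(w)$ for its lift, so that
$S(w)_{s,t}\in T_1^N(\R^d)$ collects its iterated integrals over $[s,t]$. Set
\[
[w]_{s,t}=\sum_{k=1}^N\,\sup_{(t_i)}\sum_i
\big|\pi_kS(w)_{t_i,t_{i+1}}\big|^{p/k},
\qquad
d_T(\bfx,\bfx')=\sup_{0\leq s\leq t\leq T}\big|\bfx_{s,t}-\bfx'_{s,t}\big|,
\]
where $(t_i)$ runs over the dissections of $[s,t]$. The function $[w]$ is
superadditive, and $[Kw]=K^p[w]$ for $K>0$. On continuous paths starting at the
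unit, the metric $d_T$ induces uniform convergence. We abbreviate
$d_T(S(w),S(w'))$ to $d_T(w,w')$.

\smallskip

\noindent$\bullet$ Classical drivers $w^n$ \emph{approximate} $\bfx$ on $[0,T]$
if $\sup_n[w^n]_{0,T}<\infty$ and $d_T(S(w^n),\bfx)\to0$. A path $y$
\emph{solves} $dy=b(y)\,dt+\sigma(y)\,d\bfx$, $y_0=\xi$, on $[0,T]$ if, for some
such sequence, it is a uniform limit of solutions of the ordinary equations
driven by $w^n$ and started at $\xi$. This is the Friz--Victoir notion of
solution, the one used in \cite{BRS17,RS17}.

\smallskip

\noindent$\bullet$ A \emph{measurable metric dynamical system}
$(\Omega,\mathcal F,\P,\theta)$ is a probability space with a group
$(\theta_t)_{t\in\R}$ of measure preserving maps, jointly measurable in
$(t,\omega)$. A \emph{continuous random dynamical system} over it is a
measurable map $\varphi\colon[0,\infty)\times\Omega\times\R^m\to\R^m$ which is
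continuous in $(t,\xi)$ for every $\omega$ and satisfies
\[
\varphi_0(\omega,\xi)=\xi,\qquad
\varphi_{s+t}(\omega,\xi)=\varphi_t\big(\theta_s\omega,\varphi_s(\omega,\xi)\big)
\]
for all $s,t\geq0$, all $\omega$ and all $\xi$.

\section{Rough paths and bounded variation forcing}\label{sec:forcing}

We first adjoin a forcing term $h$ to a driver $w$. The resulting driver $(w,h)$
is controlled by the rough path norm of $w$ and the total variation of $h$.

\begin{lem}\label{lem:pair}
Let $w,w'$ be classical drivers in $\R^d$, and let $h$ be one in $\R^n$.
\begin{itemize}
\item[(i)] We have $[(w,h)]_{s,t}\leq C\big([w]_{s,t}+|h|_{s,t}^p\big)$, with
$C=C(p)$.
\item[(ii)] If $[w]_{0,T}$, $[w']_{0,T}$ and $|h|_{0,T}$ are at most $R$, then
$d_T\big((w,h),(w',h)\big)\leq C\,d_T(w,w')$, with $C=C(p,R)$.
\end{itemize}
\end{lem}

\begin{proof}
Regard $w$ and $h$ as paths in $\R^d\oplus\R^n$. Differentiating
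$r\mapsto S(w,h)_{s,r}\otimes S(w)_{r,t}$ gives Duhamel's formula
\begin{equation}\label{eq:duhamel}
S(w,h)_{s,t}=S(w)_{s,t}+\int_s^tS(w,h)_{s,r}\otimes dh_r\otimes S(w)_{r,t}.
\end{equation}
At order $k$, the integral involves only orders $i$ of $S(w,h)$ and $j$ of
$S(w)$ with $i+j=k-1$. The function $\nu_{s,t}=[w]_{s,t}+|h|_{s,t}^p$ is
superadditive, and induction on $k$ gives
$|\pi_kS(w,h)_{s,t}|\leq C\nu_{s,t}^{k/p}$. Raising this to the power $p/k$ and
summing over a dissection proves (i).

For (ii), set $D_k=\sup_{s\leq t}|\pi_k(S(w,h)_{s,t}-S(w',h)_{s,t})|$, so that
$D_0=0$. All the lifts are bounded by (i). Subtracting the formulas
\eqref{eq:duhamel} for $w$ and $w'$ therefore gives
$D_k\leq C\big(d_T(w,w')+\max_{i<k}D_i\big)$, and we conclude by induction.
\end{proof}

The next lemma is the inequality announced in the introduction.

\begin{lem}\label{lem:key}
Let $V_1,\dots,V_d\colon\R^n\to\R^n$ and $f_1,\dots,f_d\colon\R^n\to\R$ belong to
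$\Lip^{\gamma-1}$, and let $\kappa\in(0,1]$. Assume that
\[
du=\beta_r\,dr+V(u)\,dw,\qquad d\ell=\alpha_r\,dr+f(u)\,dw
\]
on $[s,t]$, where $w$ is a classical driver and $\alpha,\beta$ are continuous.
Then
\[
\ell_t-\ell_s\leq\int_s^t\big(\alpha_r+\kappa|\beta_r|\big)\,dr
+C\big(1+[w]_{s,t}\big),
\]
where $C$ depends only on $\kappa,p,\gamma$, the dimensions and the norms of $V$
and $f$.
\end{lem}

\begin{proof}
Set $h=\int_s^\cdot\beta_r\,dr$ and $I=\int_s^\cdot f(u)\,dw$, and let $K\geq1$.
The pair $(u,KI)$ solves a driftless equation driven by $(Kw,h)$:
\[
du=K^{-1}V(u)\,d(Kw)+dh,\qquad d(KI)=f(u)\,d(Kw).
\]
Its vector fields are bounded in $\Lip^{\gamma-1}$ uniformly in $K$. Cut $[s,t]$
into at most $1+|h|_{s,t}$ intervals $[t_j,t_{j+1}]$, on each of which $h$ has
variation at most $1$. Davie's estimate \textbf{(D)} of Appendix
\ref{app:basics} and Lemma \ref{lem:pair}(i) give
\[
K\,|I_{t_{j+1}}-I_{t_j}|\leq C_0\big(1+K^p[w]_{t_j,t_{j+1}}\big),
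\]
with $C_0$ independent of $K$. Summing over $j$, we obtain
\[
|I_t|\leq\frac{C_0}{K}\Big(1+\int_s^t|\beta_r|\,dr\Big)+C_0K^{p-1}[w]_{s,t}.
\]
It remains to choose $K=\max(1,C_0/\kappa)$.
\end{proof}

\section{Rough cocycles}\label{sec:cocycles}

Let $\mathcal C^p$ be the space of geometric $p$-rough paths on the real line.
Its elements are the continuous paths $\bfx\colon\R\to T_1^N(\R^d)$, with
$\bfx_0=\mathbf 1$, whose increments on each compact interval are limits in
$p$-variation distance of those of lifted smooth paths. In particular, each of
them is approximated by classical drivers on every $[0,T]$.

\begin{defn}[\cite{BRS17}]
A \emph{$p$-rough cocycle} over a measurable metric dynamical system
$(\Omega,\mathcal F,\P,\theta)$ is a process $\bfX$ with all its paths in
$\mathcal C^p$ such that
\begin{equation}\label{eq:cocycle}
\bfX_{s,s+t}(\omega)=\bfX_t(\theta_s\omega)
\qquad\text{for all } s,t\in\R \text{ and } \omega\in\Omega.
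\end{equation}
\end{defn}

Examples come from the canonical shift, as in \cite[Theorem 5]{BRS17}.

\begin{prop}\label{prop:canonical}
Let $\overline{\bfX}$ be a process with paths in $\mathcal C^p$ such that the law
of $(\overline{\bfX}_{t,t+r})_{r\in\R}$ does not depend on $t$. Then there is a
$p$-rough cocycle with the same law as $\overline{\bfX}$.
\end{prop}

\begin{proof}
Take $\Omega=\mathcal C^p$, with the $\sigma$-algebra generated by the
evaluations and with the law $\P$ of $\overline{\bfX}$. Set
$\bfX_t(\omega)=\omega_t$ and $(\theta_t\omega)_r=\omega_{t,t+r}$. The maps
$\theta_t$ form a group acting on $\Omega$, they preserve $\P$ by assumption,
and \eqref{eq:cocycle} holds by definition. For each $r$, the map
$(t,\omega)\mapsto(\theta_t\omega)_r$ is continuous in $t$ and measurable in
$\omega$, hence jointly measurable. So $\theta$ is jointly measurable.
\end{proof}

\begin{cor}\label{cor:gauss}
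Let $X\colon\R\to\R^d$ be a continuous centered Gaussian process with stationary
increments and independent components. Assume that its covariance has finite
two-dimensional $\varrho$-variation on compact squares, with $1\leq\varrho<2$,
and let $2\varrho<p<4$. Then the Friz--Victoir lift of $X$ has the law of a
$p$-rough cocycle.
\end{cor}

\begin{proof}
By \cite[Theorem 15.33]{FV10}, the lift $\overline{\bfX}$ has paths in
$\mathcal C^p$, and on compact intervals it is the limit in probability of the
lifted piecewise linear interpolations of $X$, along any dissections with
vanishing mesh. So, for $s<t$, the increment $\overline{\bfX}_{s,t}$ is the limit
in probability of a fixed function $F_n$ of
$(X_{s+j(t-s)/n}-X_s)_{j\leq n}$. The joint law of finitely many such increments
is therefore invariant under time shifts, and Proposition \ref{prop:canonical}
applies.
\end{proof}

\section{Random dynamical systems induced by RDEs}\label{sec:RDS}

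Throughout this section, $\sigma_1,\dots,\sigma_d$ are $\Lip^\gamma$ vector
fields on $\R^m$, and $b$ is a continuous vector field with the following two
properties.

\smallskip

\noindent$\bullet$ There are $\kappa\in(0,1]$ and $C\geq0$ such that, for all
$x\in\R^m$,
\begin{equation}\label{eq:G}
\la b(x),x\ra+\kappa\,|b(x)|\,|x|\leq C\big(1+|x|^2\big).
\end{equation}

\noindent$\bullet$ For every $R>0$ there are $\kappa_R\in(0,1]$ and $C_R\geq0$
such that, for all $x,y\in B(0,R)$,
\begin{equation}\label{eq:M}
\la b(x)-b(y),x-y\ra+\kappa_R\,|b(x)-b(y)|\,|x-y|\leq C_R\,|x-y|^2.
\end{equation}

\smallskip

To compare these with \cite{BRS17}, let $P_z$ be the projection orthogonal to
$z\neq0$. The assumptions made there are
\begin{align}
\la b(x),x\ra&\leq C_1(1+|x|^2), & |P_xb(x)|&\leq C_2(1+|x|),\label{eq:old1}\\
\la b(x)-b(y),x-y\ra&\leq C_3(R)|x-y|^2, &
|P_{x-y}(b(x)-b(y))|&\leq C_4(R)|x-y|,\label{eq:old2}
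\end{align}
the second line being required on each ball $B(0,R)$. Every vector $\beta$
satisfies
\[
\la\beta,z\ra+|\beta|\,|z|\leq2\la\beta,z\ra^++|P_z\beta|\,|z|.
\]
Hence \eqref{eq:old1} implies \eqref{eq:G} and \eqref{eq:old2} implies
\eqref{eq:M}, with $\kappa=\kappa_R=1$.

\subsection{Classical drivers}

We apply Lemma \ref{lem:key} twice to the ordinary equation
\begin{equation}\label{eq:ODE}
dy=b(y)\,dt+\sigma(y)\,dw,\qquad y_0=\xi.
\end{equation}

\begin{prop}\label{prop:bound}
For every classical driver $w$ on $[0,T]$, equation \eqref{eq:ODE} has a solution
on $[0,T]$. Every solution satisfies
\[
|y_t|\leq Ce^{Ct}\big(1+|\xi|+[w]_{0,T}\big),
\]
with $C$ independent of $w$, $\xi$ and $T$.
\end{prop}

\begin{proof}
Set $\rho(x)=\sqrt{1+|x|^2}$. The gradient $\nabla\rho(x)=x/\rho(x)$ is bounded
together with all its derivatives, so $f_i=\la\nabla\rho,\sigma_i\ra$ belongs to
$\Lip^{\gamma-1}$. Moreover,
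\[
\la\nabla\rho,b\ra+\tfrac\kappa2\,|b|\leq C\rho .
\]
This follows from \eqref{eq:G} where $|x|\geq1$, because $|x|/\rho(x)\geq1/2$
there, and from the continuity of $b$ on the unit ball. Lemma \ref{lem:key} with
$u=y$ and $\ell=\rho(y)$ gives
\[
\rho(y_t)\leq\rho(\xi)+C\int_0^t\rho(y_r)\,dr+C\big(1+[w]_{0,T}\big)
\]
as long as the solution exists, and Gronwall's lemma yields the bound. Local
solutions exist by the Peano--Carath\'eodory theorem, after a change of time
making $(t,w_t)$ Lipschitz. Being bounded, they extend to $[0,T]$.
\end{proof}

\begin{prop}\label{prop:stab}
For all $R,T>0$ there are $C,a>0$ with the following property. Let $y$ and $y'$
solve \eqref{eq:ODE} on $[0,T]$ with data $(w,\xi)$ and $(w',\xi')$, where
$[w]_{0,T}$, $[w']_{0,T}$, $|\xi|$ and $|\xi'|$ are at most $R$. Then
\[
\|y-y'\|_\infty\leq C\big(|\xi-\xi'|+\eta+\mu(\eta)\big)
\qquad\text{for some }\ 0\leq\eta\leq C\,d_T(w,w')^a,
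\]
where $\mu$ is the modulus of continuity of $b$ on $B(0,C)$. In particular, the
solution of \eqref{eq:ODE} is unique.
\end{prop}

\begin{proof}
Constants may depend on $R$, $T$ and the coefficients. By Proposition
\ref{prop:bound}, the paths $y$ and $y'$ stay in a fixed ball. So
$h=\int_0^\cdot b(y'_r)\,dr$ satisfies $|h|_{0,T}\leq C$.

We first change the driver while keeping $h$ fixed. Let $v$ solve
\[
dv=dh+\sigma(v)\,dw,\qquad v_0=\xi'.
\]
Then $v$ and $y'$ solve the same driftless equation, driven by $(w,h)$ and
$(w',h)$ respectively. Lemma \ref{lem:pair} and Lyons' estimate \textbf{(L)} of
Appendix \ref{app:basics} give
\[
\eta:=\|v-y'\|_\infty\leq C\,d_T(w,w')^a .
\]
Since $d_T(w,w')\leq C$, the three paths $y,y',v$ lie in a fixed ball. We write
$\kappa$ for the constant in \eqref{eq:M} on this ball.

It remains to estimate $z=y-v$. We have
\[
dz=\big(b(y)-b(v)+g\big)\,dt+\sum_iG_i(y,v)\,z\,dw^i,
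\]
where $g=b(v)-b(y')$ satisfies $|g|\leq\mu(\eta)$, and
\[
G_i(y,v)=\int_0^1D\sigma_i\big(v+\lambda(y-v)\big)\,d\lambda
\]
is a $\Lip^{\gamma-1}$ function of $(y,v)$. Fix any
$\delta>|\xi-\xi'|+\mu(\eta)$, and suppose that $|z_t|>\delta$ for some $t$. Let
$s$ be the last time before $t$ at which $|z_s|=\delta$. On $[s,t]$ we have
$|z|\geq\delta$, and we set
\[
\ell=\log|z|,\qquad e=\frac z{|z|},\qquad q=\frac{b(y)-b(v)+g}{|z|}.
\]
By the chain rule,
\begin{align*}
d\ell&=\la e,q\ra\,dt+\sum_i\la e,G_ie\ra\,dw^i,\\
de&=P_eq\,dt+\sum_i\big(G_ie-\la e,G_ie\ra e\big)\,dw^i.
\end{align*}
Thus $u=(y,v,e)$ and $\ell$ satisfy equations of the form required in Lemma
\ref{lem:key}, with
\[
\alpha=\la e,q\ra,\qquad\beta=\big(b(y),\,b(y'),\,P_eq\big).
\]
The coefficients of $dw$ are fixed functions of $u$. They belong to
$\Lip^{\gamma-1}$ once multiplied by a smooth compactly supported function of
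$e$ equal to $1$ on the unit sphere, and this does not change the equations.
Since $|\beta|\leq C+|q|$, condition \eqref{eq:M} gives
\[
\alpha+\kappa|\beta|\leq C+\la e,q\ra+\kappa|q|
\leq C+\frac{2|g|}{\delta}\leq C+2.
\]
Lemma \ref{lem:key} now shows that $\log(|z_t|/\delta)=\ell_t-\ell_s\leq C$,
with $C$ independent of $\delta$. So $\|z\|_\infty\leq C\delta$. Letting
$\delta$ decrease to $|\xi-\xi'|+\mu(\eta)$ and using
$\|y-y'\|_\infty\leq\|z\|_\infty+\eta$ completes the proof.
\end{proof}

\subsection{Rough drivers given by cocycles}

The main theorem follows by passing to the limit.

\begin{thm}\label{thm:main}
Let $p\geq1$, and let $\bfX$ be a $p$-rough cocycle over a measurable metric
dynamical system $(\Omega,\mathcal F,\P,\theta)$. Assume that
$\sigma\in\Lip^\gamma$ for some $\gamma>p$, and that $b$ is continuous and
satisfies \eqref{eq:G} and \eqref{eq:M}. Then there is a unique continuous random
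dynamical system $\varphi$ over $(\Omega,\mathcal F,\P,\theta)$ such that
$t\mapsto\varphi_t(\omega,\xi)$ solves \eqref{eq:RDE} on every $[0,T]$, for all
$\omega$ and $\xi$.

In particular, this holds if $\sigma\in\Lip^{\gamma+1}$ and $b$ is continuous and
satisfies \eqref{eq:old1} and \eqref{eq:old2}, which is
\cite[Theorem 21]{BRS17}.
\end{thm}

\begin{proof}
Write $y(w,\xi)$ for the solution of \eqref{eq:ODE}, and fix $T$. Let
$\mathcal K_R$ be the closure of $\{S(w)_{0,\cdot}:[w]_{0,T}\leq R\}$ in
$C([0,T],T_1^N(\R^d))$. By Proposition \ref{prop:stab}, the map
$(S(w),\xi)\mapsto y(w,\xi)$ is uniformly continuous on
$\{[w]_{0,T}\leq R\}\times B(0,R)$. It therefore extends to a continuous map
\[
\Phi\colon\mathcal K_R\times B(0,R)\to C([0,T],\R^m),
\]
and these extensions agree as $R$ varies. In other words,
\begin{equation}\label{eq:limit}
y(w^n,\xi^n)\to\Phi(\bfx,\xi)\ \text{ uniformly, whenever $w^n$ approximates
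$\bfx$ and $\xi^n\to\xi$.}
\end{equation}
So $\Phi(\bfx,\xi)$ is the unique solution of the equation driven by $\bfx$. Its
value at time $t$ does not depend on $T\geq t$, since approximating sequences
restrict to smaller intervals. The only possible choice for $\varphi$ is thus
\[
\varphi_t(\omega,\xi)=\Phi\big(\bfX(\omega),\xi\big)_t .
\]

This map is continuous in $(t,\xi)$, and $\varphi_0(\omega,\xi)=\xi$. It is also
measurable. Indeed, $\omega\mapsto\bfX(\omega)|_{[0,T]}$ is a Borel random
variable with values in the countable union of the closed sets $\mathcal K_R$,
$R\in\mathbb N$, and $(t,\bfx,\xi)\mapsto\Phi(\bfx,\xi)_t$ is continuous on each
$[0,T]\times\mathcal K_R\times B(0,R)$.

Finally, fix $\omega$ and $s,t\geq0$, and let $w^n$ approximate $\bfX(\omega)$ on
$[0,s+t]$. By \eqref{eq:cocycle}, the shifted drivers $w^n_{s+\cdot}$ approximate
$\bfX(\theta_s\omega)$ on $[0,t]$. Uniqueness for \eqref{eq:ODE} gives
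\[
y(w^n,\xi)_{s+t}=y\big(w^n_{s+\cdot},\,y(w^n,\xi)_s\big)_t .
\]
Letting $n\to\infty$ with the help of \eqref{eq:limit}, we obtain
$\varphi_{s+t}(\omega,\xi)=\varphi_t(\theta_s\omega,\varphi_s(\omega,\xi))$.
\end{proof}

\begin{example}
Let $X$ be a fractional Brownian motion with Hurst index $H\in(1/4,1)$, and let
$\gamma>1/H$. If $H\leq1/2$, Corollary \ref{cor:gauss} applies with
$\varrho=1/(2H)$ by \cite[Proposition 15.5]{FV10}, and we take
$1/H<p<\min(\gamma,4)$. If $H>1/2$, we take $1/H<p<\min(\gamma,2)$ and apply
Proposition \ref{prop:canonical} to $X$ itself. In both cases \eqref{eq:RDE}
induces a continuous random dynamical system.
\end{example}

\begin{example}
On $\R^2\simeq\mathbb C$, the Hopf drift $b(x)=x-(1+ic)|x|^2x$, with $c\in\R$,
satisfies \eqref{eq:G} with $\kappa=(1+c^2)^{-1/2}$. It satisfies \eqref{eq:M}
because it is smooth. For $c\neq0$ its tangential part grows cubically, so
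\eqref{eq:old1} fails, while Theorem \ref{thm:main} still applies.
\end{example}

\appendix

\section{Basics on rough paths}\label{app:basics}

We state the two estimates used above. Both concern the driftless ordinary
equation $du=V(u)\,dw$ in finite dimension, with a classical driver $w$, and
their constants depend on $V$ only through a bound on the indicated norm. The
quantity $[w]_{s,t}$ is comparable to $\|S(w)\|^p_{p\text{-var};[s,t]}$ in the
notation of \cite{FV10}, by the equivalence of homogeneous norms.

\medskip

\noindent\textbf{(D) Davie's estimate} (\cite{Dav07}; \cite[Lemma 10.7]{FV10}).
\emph{If $V\in\Lip^{\gamma-1}$, there is a constant $C$ such that every solution
satisfies}
\[
|u_t-u_s|\leq C\max\big([w]_{s,t}^{1/p},\,[w]_{s,t}\big)
\leq C\big(1+[w]_{s,t}\big).
\]

\medskip

\noindent\textbf{(L) Lyons' estimate} (\cite{Lyo98};
\cite[Theorem 10.26]{FV10}). \emph{If $V\in\Lip^\gamma$ and $R>0$, there are
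$C,a>0$ such that two solutions $u,u'$ with the same initial value, driven by
$w,w'$ with $[w]_{0,T},[w']_{0,T}\leq R$, satisfy}
\[
\|u-u'\|_\infty\leq C\,d_T(w,w')^a .
\]

\medskip

The cited theorem states that the solution map is locally Lipschitz for the
inhomogeneous $p'$-variation distance, for any $p'<\gamma$. The form above is
obtained by taking $p<p'<\gamma$ and $a=1-p/p'$, and using the interpolation
inequality
\[
\big|\pi_k\big(S(w)_{s,t}-S(w')_{s,t}\big)\big|
\leq2\,d_T(w,w')^{a}\,\big([w]_{s,t}+[w']_{s,t}\big)^{k/p'}.
\]

\end{document}
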